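\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\theenumi}{(\textit{\roman{enumi}})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\dom}{\overline{D}}
\newcommand{\BA}{\mathit{BA}}
\newcommand{\UC}{\mathit{UC}}
\newcommand{\MC}{\mathit{MC}}
\newcommand{\ME}{\mathit{ME}}
\newcommand{\TEQ}{\mathit{TEQ}}
\newcommand{\C}{\mathcal{C}}

\title{No Refinement of the Banks Set is\\ Independent of Unchosen Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long-standing aim in the theory of tournament solutions has been to find a rule that always chooses from the Banks set and whose choice is unaffected by the alternatives it rejects. Schwartz's tournament equilibrium set (TEQ) was the leading candidate until the conjecture behind it was refuted. We show that no such rule exists: every refinement of the Banks set violates the strong superset property, independence of unchosen alternatives, and group-strategyproofness. This remains true when the transitive sets in the definition of the Banks set are replaced by any larger hereditary class other than the class of all tournaments. We also settle three open problems. The Banks set cannot be manipulated by a single voter, the minimal extending set need not be contained in the minimal covering set, and TEQ can be disjoint from both of these sets.
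\end{abstract}

\section{Introduction}

Since majority preferences can be cyclic, a tournament need not have a best alternative, and it takes a tournament solution to say which alternatives should be chosen \citep[see, e.g.,][]{Las97,BBH16}. Two demands on such a solution have been particularly influential. The first is that it choose only from the Banks set, which consists of the possible outcomes of sophisticated voting under the amendment procedure \citep{Ban85}. The second is that rejected alternatives should not matter. The choice should stay the same when they are withdrawn (the strong superset property) and when the comparisons among them are changed (independence of unchosen alternatives). The Banks set itself fails the second demand. The minimal covering set of \citet{Dut88} meets the second demand but fails the first.

The tournament equilibrium set (TEQ) of \citet{Sch90} was expected to meet both. It is contained in the Banks set, and under a conjecture of Schwartz it would also have been monotonic, satisfied both invariance properties, and refined the minimal covering set \citep{Dut90,LLL93}. This prospect motivated the study of its complexity. \citet{BFH07} proved that membership in TEQ is NP-hard, and \citet{DT26} recently showed it to be PSPACE-complete. A second candidate, the minimal extending set, was proposed by \citet{Bra11} on the basis of a weaker conjecture. Both conjectures were refuted by \citet{BCK13}.

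This refutation does not say whether some other solution could meet the two demands. The closest result we know of concerns a stronger requirement. The counterexample yields a tournament with two disjoint extending sets \citep[see][]{BHS17}, from which it follows easily that no refinement of the Banks set is stable in the sense of \citet{BH11}, that is, satisfies the strong superset property \emph{together with} an expansion condition. Several basic questions about the existing solutions have also remained unanswered. \citet{BG23} list three of them: whether TEQ is contained in the minimal extending set, whether the minimal extending set is contained in the minimal covering set, and whether the Banks set is strategyproof in the sense of \citet{Kel77}. They describe the first two as the last open inclusions between commonly studied tournament solutions. Affirmative answers to these two would have saved the inclusion of TEQ in the minimal covering set.

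Our main result is that the two demands are incompatible (Theorem~\ref{thm:main}). No refinement of the Banks set satisfies the strong superset property, none is independent of unchosen alternatives, and none is group-strategyproof. No further axiom is used, not even neutrality. The result is sharp in the following sense. Every hereditary class that includes the transitive tournaments gives rise to a solution between the Banks set and the uncovered set, and the impossibility holds for all of these except the uncovered set itself. We also answer the three questions above. The Banks set is strategyproof (Theorem~\ref{thm:sp}), the minimal extending set is not contained in the minimal covering set (Theorem~\ref{thm:me}), and there is a tournament in which these two sets coincide and are disjoint from TEQ (Theorem~\ref{thm:teq}). All negative results rest on a version of the construction of \citet{BCK13} with arbitrarily many parts. The tournaments obtained in this way are very large, and we make no attempt to minimize them.

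\section{Preliminaries}

A \emph{tournament} $T=(A,\succ)$ consists of a finite set $A$ of \emph{alternatives}, drawn from an infinite universe, and an asymmetric relation $\succ$ that compares any two distinct alternatives. When $T$ is clear from the context, we identify a set $X\subseteq A$ with the subtournament $T|_X$ it induces. We say that $x$ \emph{dominates} $y$ if $x\succ y$, and that $x$ dominates a set $Q$ if it dominates every member of $Q$. By $\dom_X(Q)$ we denote the set of alternatives in $X$ that dominate $Q$. We write $\dom_X(y)$ for $\dom_X(\set y)$ and drop the subscript if $X=A$. The set $Q$ is \emph{undominated in $X$} if $\dom_X(Q)=\emptyset$, and an alternative without dominators is a \emph{Condorcet winner}. A \emph{chain} is a possibly empty set on which $\succ$ is transitive. The \emph{top} of a non-empty chain is the member that dominates all others.

A \emph{tournament solution} $S$ selects a non-empty subset $S(T)\subseteq A$ from every non-empty tournament, and we put $S(\emptyset)=\emptyset$. It \emph{refines} $S'$ if $S(T)\subseteq S'(T)$ for all $T$. We say that $x$ \emph{covers} $y$ in $X$ if $x$ dominates $y$ and every member of $X$ that $y$ dominates. The \emph{uncovered set} $\UC(T)$ consists of the alternatives that are not covered in $A$, and the \emph{Banks set} $\BA(T)$ consists of the tops of undominated chains. By repeatedly adding a dominator to a chain we see that
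\begin{equation}\label{eq:banks}
\text{every chain that has a dominator is dominated by a member of the Banks set.}
\end{equation}
The following definition, which is in the spirit of the qualified subsets of \citet{Bra11}, interpolates between these two solutions.

\begin{definition}[Banks set of a class]
A class $\C$ of tournaments is \emph{admissible} if it contains all transitive tournaments and is closed under isomorphisms and subtournaments. For such a class, $x\in\BA_\C(T)$ if $x$ dominates some set $Q$ such that $T|_Q\in\C$ and $Q\cup\set x$ is undominated in $A$.
\end{definition}

The smallest admissible class yields $\BA$, and the class of all tournaments yields $\UC$. Hence $\BA(T)\subseteq\BA_\C(T)\subseteq\UC(T)$ for every admissible $\C$.

To discuss manipulation, we consider an odd number of voters with strict rankings of $A$ and apply $S$ to their majority tournament. Following \citet{Kel77}, a voter \emph{prefers} a set $X'$ to a set $X\neq X'$ if she ranks every member of $X'$ at least as high as every member of $X$.

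\begin{definition}[Axioms]
A tournament solution $S$
\begin{enumerate}
\item satisfies the \emph{strong superset property} if $S(T)\subseteq B\subseteq A$ implies $S(T|_B)=S(T)$,
\item is \emph{independent of unchosen alternatives} if $S(T')=S(T)$ whenever $T'$ arises from $T$ by reversing edges with both ends outside $S(T)$, and
\item is \emph{group-strategyproof} if no non-empty group of voters can, by misreporting their rankings, obtain a choice set that each of them prefers to the sincere one. It is \emph{strategyproof} if no single voter can.
\end{enumerate}
\end{definition}

Three further solutions are defined by means of minimal sets that are closed in a suitable sense.

\begin{definition}[Covering, extending, and retentive sets]
A non-empty set $B\subseteq X$ is
\begin{enumerate}
\item \emph{covering} in $X$ if every $y\in X\setminus B$ is covered in $B\cup\set y$ by a member of $B$,
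\item \emph{extending} in $X$ if for every $y\in X\setminus B$ and every chain $Q\subseteq B$ dominated by $y$, some member of $B$ dominates $Q\cup\set y$, and
\item \emph{retentive} in $X$ if $\TEQ(\dom_X(x))\subseteq B$ for all $x\in B$.
\end{enumerate}
The \emph{minimal covering set} $\MC(X)$, the \emph{minimal extending set} $\ME(X)$, and the \emph{tournament equilibrium set} $\TEQ(X)$ are the unions of the inclusion-minimal sets of the respective kind. In the case of $\TEQ$ this is a recursion on $|X|$.
\end{definition}

Every covering set is extending. \citet{Dut88} proved that there is only one inclusion-minimal covering set, that $\MC$ refines $\UC$, and that $\MC$ satisfies the strong superset property. Moreover, $\MC$ is independent of unchosen alternatives and group-strategyproof \citep[Proposition~2, Theorem~1, and Remarks~1 and~3]{Bra15}.

We need two elementary lemmas. The first is a variant of the argument by which \citet{Sch90} showed that $\TEQ$ refines $\BA$. It allows us in particular to delete covered alternatives, one at a time, without changing $\TEQ$.

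\begin{lemma}\label{lem:delete}
Let $z\in X$ and $X'=X\setminus\set z$. Then $\TEQ(X)=\TEQ(X')$ if
\begin{enumerate}
\item\label{del:1} $\dom_X(z)\neq\emptyset$ and $\TEQ(\dom_X(x))=\TEQ(\dom_{X'}(x))$ for all $x\in X'$, or
\item\label{del:2} $z\notin\BA(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under \ref{del:1}, a subset of $X'$ is retentive in $X$ if and only if it is retentive in $X'$. Moreover, $z$ lies in none of the sets $\TEQ(\dom_X(x))$. If $B$ is retentive in $X$ and contains $z$, then $B\setminus\set z$ includes the non-empty set $\TEQ(\dom_X(z))$ and is therefore retentive as well. Thus $X$ and $X'$ have the same minimal retentive sets.

We show by induction on $|X|$ that \ref{del:2} implies \ref{del:1}. Clearly $z$ has a dominator. Let $x\in X'$. If $x\succ z$, then $\dom_X(x)=\dom_{X'}(x)$. If $z\succ x$, then $z\notin\BA(\dom_X(x))$, because adding $x$ to a chain that is undominated in $\dom_X(x)$ yields a chain with the same top that is undominated in $X$. By the induction hypothesis, $\TEQ(\dom_X(x))=\TEQ(\dom_{X'}(x))$.
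\end{proof}

\begin{lemma}\label{lem:ext}
Let $E$ be extending in $X$, and let $Q\subseteq E$ be a chain with $W=\dom_X(Q)\neq\emptyset$. Then $E\cap W$ is non-empty and extending in $W$. In particular, $E$ contains the Condorcet winner of $W$ if there is one, and $W\subseteq E$ if $W$ is a three-cycle.
\end{lemma}

\begin{proof}
Let $y\in W\setminus E$ dominate a chain $Q'\subseteq E\cap W$. Then $Q\cup Q'$ is a chain in $E$ dominated by $y$. So some $x\in E$ dominates $Q\cup Q'\cup\set y$, and $x\in W$. Taking $Q'=\emptyset$ shows that $E\cap W\neq\emptyset$ and that a Condorcet winner of $W$ cannot lie outside $E$. Finally, by what we have just shown, an extending set of a three-cycle contains the unique dominator of each of its members.
\end{proof}

It is known that $\ME$ and $\TEQ$ can differ on eight alternatives \citep{Bra11}. The following instance of this phenomenon will serve as a building block in Section~\ref{sec:teq}.

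\begin{figure}[tb]
\centering
$\begin{array}{c|l@{\qquad\qquad}c|l}
t & \dom(t) & t & \dom(t)\\ \hline
a & b,c,d,e,w & e & b,d,f,g\\
b & c,d,f,w   & f & a,g\\
c & e,f,g,w   & g & a,b\\
d & c,f,g     & w & d,e,f,g
\end{array}$
\caption{The tournament $G$, given by the dominators of each alternative.}
\label{fig:G}
\end{figure}

\begin{example}\label{ex:G}
Let $G$ be the tournament in Figure~\ref{fig:G}, and let $G^-$ be $G$ without $w$. We claim that \emph{every extending set $E$ of $G$ or of $G^-$ contains $a$, $b$, $c$, and $g$}.

The Condorcet winner of each of $\dom(c)$, $\dom(d)$, and $\dom(w)$ is $g$. Those of $\dom(g)$, $\dom(b)$, and $\dom(f)$ are $b$, $f$, and $a$, respectively. The set $\dom(\set{a,b})$ is the three-cycle $\set{c,d,w}$ in $G$ and has Condorcet winner $c$ in $G^-$. By Lemma~\ref{lem:ext}, if $E$ contains one of $b,c,d,g,w$, then it contains $b$, and hence in turn $f$, $a$, $c$, and $g$. Otherwise $E$ is a subset of the three-cycle $\set{a,e,f}$. As $E$ contains a dominator of each of its members, it equals this cycle. But then $E$ misses $\dom(\set{a,e})=\set{b,d}$, contrary to Lemma~\ref{lem:ext}. This proves the claim.

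In $G$, the chain $\set{a,b,c}$ has $w$ as its only dominator, so $w\in\ME(G)$. On the other hand, $f$ covers $w$ in $\dom(b)$ and in $\dom(c)$. In $\dom(a)$, $d$ covers $b$, and $e$ covers $w$ once $b$ has been deleted. Lemma~\ref{lem:delete} now gives $w\notin\TEQ(G)$.
\end{example}

\section{Strategyproofness of the Banks Set}

We begin with the positive result. The idea is to exhibit an undominated chain in which every edge runs against the ranking of the manipulator, who is then unable to break it. The chain is built greedily, as in the computation of sophisticated voting outcomes by \citet{SW84}.

\begin{theorem}\label{thm:sp}
The Banks set is strategyproof.
\end{theorem}

\begin{proof}
Consider a voter with ranking $>$. Let $T=(A,\succ)$ be the majority tournament when she is sincere, and $T'=(A,\succ')$ the one after she has misreported. She cannot increase the support for $x$ against $y$ if she already ranks $x$ above $y$. Hence
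\begin{equation}\label{eq:against}
x>y\text{ and }y\succ x\quad\text{imply}\quad y\succ' x.
\end{equation}
Suppose that she prefers $\BA(T')$ to $\BA(T)$. Let $z$ be her favorite member of $\BA(T)$ and $L=\set{x\in A\colon z\ge x}$. Then $\BA(T)\subseteq L$, and $x\ge z$ for all $x\in\BA(T')$.

Put $q_1=z$. As long as $\set{q_1,\dots,q_j}$ is dominated in $T$ by a member of $L$, let $q_{j+1}$ be her favorite among these dominators. The process ends with a chain $Q=\set{q_1,\dots,q_t}$ of $T$ with top $q_t$. The candidate sets are nested, so $q_1>q_2>\dots>q_t$. By \eqref{eq:against}, $Q$ is also a chain with top $q_t$ in $T'$.

No member of $L$ dominates $Q$ in $T$, so by \eqref{eq:banks} $Q$ is undominated in $T$. If $Q$ had a dominator in $T'$, then by \eqref{eq:banks} it would have one, say $u$, in $\BA(T')$. Since $u\ge z$ and $u\notin Q$, the voter ranks $u$ above all of $Q$. By \eqref{eq:against}, $u$ would then dominate $Q$ in $T$ as well, which is impossible.

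Thus $Q$ is undominated in $T'$, and $q_t\in\BA(T')$. It follows that $q_t\ge z$ and therefore $t=1$. So $z$ is the Condorcet winner of both tournaments and $\BA(T)=\BA(T')=\set z$, a contradiction.
\end{proof}

\section{A Class of Colored Tournaments}

The remaining results use tournaments in which a chain can be continued in any color it has not yet used. To cover all admissible classes, we work with a more general notion than that of a chain. Given a tournament $F$ with at least three alternatives, call a set of alternatives \emph{$F$-free} if it includes no copy of $F$. For the three-cycle $F$, the $F$-free sets are precisely the chains.

\begin{definition}[Saturated tournaments]
Let the alternatives of a tournament be partitioned into classes $V_i$, indexed by a finite set of \emph{colors}. The tournament is \emph{$F$-saturated} if, for every color $i$, every $F$-free set disjoint from $V_i$ is dominated by a member of $V_i$. It is \emph{saturated} if this holds for the three-cycle $F$.
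\end{definition}

The condition applies to the empty set, so all classes are non-empty. Observe also that the restriction of a saturated tournament to some of its color classes is again saturated.

Saturated tournaments with two colors are exactly what \citet{BCK13} constructed. We obtain any number of colors by iterating their idea. Like them, we start from the estimate of \citet{EM64} for chains in random tournaments, which extends to $F$-free sets in a standard way.

\begin{lemma}\label{lem:random}
For every $F$ there is a constant $\gamma$ such that, for each $n\ge2$, some tournament with $n$ alternatives has no $F$-free set of size greater than $\gamma\log n$.
\end{lemma}

\begin{proof}
Let $F$ have $h$ alternatives, and orient all edges independently and uniformly at random. In a fixed set of size $m\ge h$, take a maximal family of $h$-subsets that pairwise share at most one element. Every $h$-subset shares at least two elements with some member of the family, so the family has at least
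\[
\binom mh\Big/\left(\binom h2\binom{m-2}{h-2}\right)=\binom m2\Big/\binom h2^{2}
\]
members. These induce copies of $F$ independently, each with probability at least $2^{-\binom h2}$. The fixed set is therefore $F$-free with probability at most $\exp(-\varepsilon m^2)$, where $\varepsilon>0$ depends only on $F$. If also $m>\varepsilon^{-1}\ln n$, the expected number of $F$-free sets of size $m$ is at most $n^m\exp(-\varepsilon m^2)<1$.
\end{proof}

\begin{lemma}\label{lem:saturated}
For every $F$ and every $k\ge1$ there is an $F$-saturated tournament with $k$ colors.
\end{lemma}

\begin{proof}
Let $N\ge2$ be an integer to be fixed later. We define classes $V_1,\dots,V_k$ one after another, writing $U_i=V_1\cup\dots\cup V_i$ and $U_0=\emptyset$. Given the tournament on $U_{i-1}$, let
\[
V_i=\set{(i,Z,j)\colon Z\subseteq U_{i-1}\text{ is $F$-free and }1\le j\le N}.
\]
The alternative $(i,Z,j)$ dominates the members of $Z$ and is dominated by all other members of $U_{i-1}$. On $V_i$ itself we place a tournament as in Lemma~\ref{lem:random}.

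Let $s_i$ be the largest size of an $F$-free subset of $U_i$. Then $s_0=0$ and
\[
|V_i|\le N\,(|U_{i-1}|+1)^{s_{i-1}},\qquad s_i\le s_{i-1}+\gamma\log|V_i|.
\]
By induction on $i$, both $s_i$ and $\log(|U_i|+1)$ are bounded by polynomials in $\log N$ that depend only on $F$ and $i$. We can therefore fix $N$ such that $N>s_k^2$.

Now let $Q$ be an $F$-free set disjoint from $V_i$, and let $Z=Q\cap U_{i-1}$. Each of the $N$ alternatives $(i,Z,j)$ dominates $Z$. The set $Q\setminus Z$ has at most $s_k$ members. They all lie in classes later than $V_i$, so each of them dominates at most $s_k$ members of $V_i$. As $N>s_k^2$, some $(i,Z,j)$ is dominated by none of them, and this alternative dominates $Q$.
\end{proof}

\section{An Impossibility Theorem for Refinements of the Banks Set}

In this section we construct a tournament with two parts $X$ and $Y$ such that rearranging the edges within either part removes that whole part from the Banks set. Saturation is used twice: the alternatives of a saturated tournament with two colors become the colors of two further saturated tournaments.

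\begin{definition}[Switching construction]\label{def:switch}
Let $\C$ be an admissible class that omits some tournament, and let $F$ be a tournament containing two disjoint copies of an omitted one. By Lemma~\ref{lem:saturated} we can choose
\begin{enumerate}
\item an $F$-saturated tournament $K$ with two color classes $I$ and $J$,
\item an $F$-saturated tournament $R_X$ on a set $X$ whose set of colors is $I$, and
\item an $F$-saturated tournament $R_Y$ on a set $Y$, disjoint from $X$, whose set of colors is $J$.
\end{enumerate}
We define three tournaments $T_0$, $T_X$, and $T_Y$ on $X\cup Y$. The tournament $T_0$ agrees with $R_X$ on $X$ and with $R_Y$ on $Y$, and a member of $X$ and a member of $Y$ compare as their colors do in $K$. The tournament $T_X$ is the same as $T_0$, except that any two members of $Y$ with different colors compare as their colors do in $K$. Likewise, $T_Y$ is the same as $T_0$, except that any two members of $X$ with different colors compare as their colors do in $K$.
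\end{definition}

\begin{lemma}\label{lem:switch}
$\BA_\C(T_X)\subseteq X$ and $\BA_\C(T_Y)\subseteq Y$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $T_X$. Let $y\in Y$ dominate a set $Q$ with $T_X|_Q\in\C$, and put $Z=Q\cup\set y$. We have to find a dominator of $Z$. The set $Z$ is $F$-free, since otherwise one of the two disjoint copies of the omitted tournament would lie in $Q$.

Let $J'\subseteq J$ be the set of colors that occur in $Z\cap Y$. Picking one member of $Z$ for each of these colors yields a copy of $K|_{J'}$. Hence $J'$ is $F$-free in $K$, and some $i\in I$ dominates $J'$. Consequently, every alternative of color $i$ dominates $Z\cap Y$, and in particular $y$. Since $y$ dominates $Z\cap X$, color $i$ does not occur in $Z\cap X$. As $T_X$ agrees with $R_X$ on $X$, some alternative of color $i$ dominates the $F$-free set $Z\cap X$. This alternative dominates $Z$.
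\end{proof}

The strong superset property is known to imply independence of unchosen alternatives in the presence of monotonicity \citep[see][]{Las97}. For refinements of the uncovered set, monotonicity can be dispensed with.

\begin{lemma}\label{lem:ssp}
If $S$ refines $\UC$ and satisfies the strong superset property, then $S$ is independent of unchosen alternatives.
\end{lemma}

\begin{proof}
Let $T$ be a tournament on $A$, let $B=S(T)$ and $Z=A\setminus B$, and let $T'$ differ from $T$ only within $Z$. Introduce a set $Z^*=\set{z^*\colon z\in Z}$ of new alternatives. Let $T''$ be any tournament on $B\cup Z^*$ that agrees with $T$ on $B$ and in which each $z^*$ compares with the members of $B$ as $z$ does in $T$.

Let $T_1$ be the tournament on $A\cup Z^*$ that extends $T$ and $T''$ and in which every member of $Z$ dominates $Z^*$. Each $z^*$ is covered by $z$, so $S(T_1)\subseteq A$. The strong superset property gives first $S(T_1)=S(T)=B$ and then $S(T'')=B$.

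Let $T_2$ be the tournament on $A\cup Z^*$ that extends $T'$ and $T''$ and in which every member of $Z^*$ dominates $Z$. Now each $z$ is covered by $z^*$, so $S(T_2)\subseteq B\cup Z^*$. The strong superset property gives first $S(T_2)=S(T'')=B$ and then $S(T')=B$.
\end{proof}

\begin{theorem}\label{thm:main}
For every admissible class $\C$, the following statements are equivalent:
\begin{enumerate}
\item\label{m:ssp} some refinement of $\BA_\C$ satisfies the strong superset property,
\item\label{m:iua} some refinement of $\BA_\C$ is independent of unchosen alternatives,
\item\label{m:gsp} some refinement of $\BA_\C$ is group-strategyproof,
\item\label{m:all} $\C$ is the class of all tournaments.
\end{enumerate}
In particular, no refinement of the Banks set has any of the three properties.
\end{theorem}

\begin{proof}
If \ref{m:all} holds, then $\BA_\C=\UC$, and $\MC$ is a refinement with all three properties. By Lemma~\ref{lem:ssp}, \ref{m:ssp} implies \ref{m:iua}. It remains to refute \ref{m:iua} and \ref{m:gsp} when $\C$ omits some tournament. So consider the tournaments of Definition~\ref{def:switch}, and let $S$ refine $\BA_\C$. By Lemma~\ref{lem:switch}, $S(T_X)\subseteq X$ and $S(T_Y)\subseteq Y$.

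Suppose that $S$ is independent of unchosen alternatives. Since $T_0$ differs from $T_X$ only within $Y$, we have $S(T_0)=S(T_X)\subseteq X$. Since $T_0$ differs from $T_Y$ only within $X$, we also have $S(T_0)=S(T_Y)\subseteq Y$. Thus $S(T_0)$ is empty, a contradiction.

To obtain a manipulation, we adapt the construction of \citet{McG53}. For each pair $\set{u,v}$ of alternatives, fix a ranking $\pi_{uv}$ with $u$ immediately above $v$, and let $\pi_{vu}$ be the result of swapping the two. If $u$ and $v$ both lie in $X$ or both lie in $Y$, choose these rankings with all of $Y$ above all of $X$. Introduce four voters for the pair. Two \emph{passive} voters report the reverse of $\pi_{uv}$ and the reverse of $\pi_{vu}$. Two \emph{active} voters either both report $\pi_{uv}$ or both report $\pi_{vu}$. Together, the four contribute a margin of two on $\set{u,v}$, in the direction chosen by the active voters, and a margin of zero on all other pairs. One more voter with an arbitrary ranking makes the electorate odd without affecting the majority relation.

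Let the true rankings of the active voters be such that the majority tournament is $T_X$. Consider the active voters of those pairs on which $T_X$ and $T_Y$ differ. Each such pair lies within $X$ or within $Y$, so all these voters rank $Y$ above $X$. If each of them swaps her pair, the majority tournament becomes $T_Y$, and the choice set changes from a subset of $X$ to a subset of $Y$. Hence $S$ is not group-strategyproof.
\end{proof}

In this manipulation, every member of the group ranks each new winner strictly above each old one, so the conclusion does not depend on Kelly's particular way of comparing sets. Together with Theorem~\ref{thm:sp}, it shows that the Banks set is strategyproof but not group-strategyproof. We do not know the smallest size of a group that can manipulate it.

\section{Disjointness of the Tournament Equilibrium Set and the Minimal Covering Set}\label{sec:teq}

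We finally turn to the relationship between $\TEQ$, $\ME$, and $\MC$. The idea is to attach to each alternative of a small tournament a class of inferior copies. The originals then form a covering set, while saturation makes the copies retentive.

\begin{definition}[Copy construction]
Let $H$ be a tournament on a set $M$, and for $v\in M$ let $L_v=\set{m\in M\colon v\succ m}$. Let $R$ be a saturated tournament, disjoint from $H$, with color classes $R_v$ for $v\in M$. We also write $R$ for its set of alternatives. The tournament $H\oplus R$ on $M\cup R$ extends $H$ and $R$ by letting each $r\in R_v$ dominate $L_v$ and be dominated by every member of $M\setminus L_v$.
\end{definition}

An example is shown in Figure~\ref{fig:copy}. Each $r\in R_v$ is covered by $v$ in $M\cup\set r$, so $M$ is covering in $H\oplus R$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=latex]
\foreach \i in {0,1,2}{
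  \node[circle,draw] (m\i) at (2.5*\i,1.8) {$\i$};
  \node[draw,rounded corners,fill=black!15,minimum width=1.4cm,minimum height=.8cm]
       (r\i) at (2.5*\i,0) {$R_{\i}$};}
\draw[->] (m0)--(m1); \draw[->] (m1)--(m2); \draw[->] (m2) to[bend right=25] (m0);
\draw[->] (r0)--(m1); \draw[->] (r1)--(m2); \draw[->] (r2)--(m0);
\end{tikzpicture}
\caption{The tournament $H\oplus R$ for a three-cycle $H$. All other edges between the two rows point downwards, and the edges within the lower row are those of $R$.}
\label{fig:copy}
\end{figure}

We use two choices of $H$. One is the three-cycle. The other is the \emph{Paley tournament} $P$ on $\mathbb Z_7$, in which $L_v=v+\set{1,2,4}$. Every non-zero residue is the difference of exactly one ordered pair of members of $\set{1,2,4}$. Hence any two alternatives of $P$ have exactly one common dominator, and any two of the sets $L_v$ share exactly one element. Moreover, the dominators $m+\set{3,5,6}$ of each alternative $m$ form a three-cycle.

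\begin{lemma}\label{lem:retentive}
If $H$ is the three-cycle or $P$, then $R$ is retentive in $H\oplus R$.
\end{lemma}

\begin{proof}
Let $r\in R_v$, so that $\dom(r)=(M\setminus L_v)\cup\dom_R(r)$. We show that every non-empty $W\subseteq M\setminus L_v$ has a member outside $\BA(W\cup\dom_R(r))$. By Lemma~\ref{lem:delete}, the members of $M\setminus L_v$ can then be deleted one by one, and $\TEQ(\dom(r))=\TEQ(\dom_R(r))\subseteq R$.

Choose $m\in W$ that dominates as few members of $W$ as possible. If $H$ is the three-cycle, then $|W|\le2$ and $m$ dominates none. If $H=P$, then $|W|\le4$ and $m$ dominates at most one. In both cases, some $u\in M$ dominates $m$ and all members of $W$ that $m$ dominates.

Let $Q\subseteq W\cup\dom_R(r)$ be a chain with top $m$. Every member of $R_u$ dominates $Q\cap M$, and in particular $m$. The chain $(Q\cap R)\cup\set r$ is dominated by $m$ and is therefore disjoint from $R_u$. By saturation it has a dominator in $R_u$. This alternative lies in $\dom_R(r)$ and dominates $Q$, so $m\notin\BA(W\cup\dom_R(r))$.
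\end{proof}

\begin{theorem}\label{thm:me}
There is a tournament in which neither $\ME$ nor $\TEQ$ is contained in $\MC$.
\end{theorem}

\begin{proof}
Let $H$ be the three-cycle and $T=H\oplus R$. As $M$ is covering, $\MC(T)\subseteq M$. Let $m\in M$, and let $u$ be its dominator in $H$. A chain $Q\subseteq R$ dominated by $m$ is disjoint from $R_u$. So some member of $R_u$ dominates $Q$, and it dominates $m$ as well. Thus $R$ is extending, and by Lemma~\ref{lem:retentive} it is also retentive. It therefore includes a minimal set of each kind, so both $\ME(T)$ and $\TEQ(T)$ meet $R$.
\end{proof}

Since $\MC(T)$ is extending, it always meets $\ME(T)$. For $\TEQ$, not even this much is true.

\begin{lemma}\label{lem:paley}
$\TEQ(P\oplus R)\subseteq R$.
\end{lemma}

\begin{proof}
Let $m\in M$, and let $C$ be the three-cycle $\dom_M(m)$. The subtournament on $\dom(m)$ is $C\oplus R'$, where $R'$ is the restriction of $R$ to the colors in $C$. By Lemma~\ref{lem:retentive}, $R'$ is retentive in $\dom(m)$, so $\TEQ(\dom(m))$ meets $R$. Hence every retentive set $B$ that contains $m$ meets $R$. Since $R$ is itself retentive by Lemma~\ref{lem:retentive}, $B\cap R$ is a smaller retentive set, and $B$ is not minimal.
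\end{proof}

To separate $\TEQ$ from $\ME$ as well, we arrange the copies according to the tournament $G$ of Example~\ref{ex:G}. Its alternative $w$ has no effect on $\TEQ$, but it forces every extending set to include $M$.

\begin{definition}[The tournament $T^*$]
Let $M=\mathbb Z_7$, and fix a saturated tournament whose set of colors is $M$. For each alternative $t\neq w$ of $G$, let the \emph{block} $B_t$ be a copy of this colored tournament, and let $B_w=\set w$. Members of different blocks $B_t$ and $B_{t'}$ compare as $t$ and $t'$ do in $G$. Let $R$ be the union of the seven blocks other than $B_w$. The tournament $T^*$ consists of $P\oplus R$ together with $w$, where every member of $M$ dominates $w$.
\end{definition}

Observe that $R$ is indeed saturated. If a chain in $R$ avoids color $v$ and has its top in $B_t$, then some member of $B_t$ of color $v$ dominates the part of the chain within $B_t$. Like the top, it also dominates all other blocks that the chain meets.

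\begin{lemma}\label{lem:starteq}
$\TEQ(T^*)\subseteq R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:delete}\ref{del:1} and Lemma~\ref{lem:paley}, it suffices to show that $\TEQ(\dom(x))=\TEQ(\dom(x)\setminus\set w)$ for all $x$ dominated by $w$, that is, for all $x\in B_a\cup B_b\cup B_c$.

If $x\in B_b\cup B_c$, then $\dom(x)$ is disjoint from $B_a$. Every member of $B_f$ lies in $\dom(x)$ and covers $w$ there, so Lemma~\ref{lem:delete}\ref{del:2} applies.

If $x\in B_a$, then $\dom(x)$ consists of $B_b\cup B_c\cup B_d\cup B_e\cup\set w$ and parts of $B_a$ and $M$. Within this set, a member of $B_b$ of color $v$ dominates only members of $B_a\cup B_b\cup B_e\cup L_v$. It is thus covered by any member of $B_d$ of color $v$, and this remains so when $w$ or other members of $B_b$ are deleted. In $\dom(x)\setminus B_b$, any member of $B_e$ covers $w$. Repeated application of Lemma~\ref{lem:delete}\ref{del:2} yields
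\[
\TEQ(\dom(x))=\TEQ(\dom(x)\setminus B_b)=\TEQ(\dom(x)\setminus(B_b\cup\set w))=\TEQ(\dom(x)\setminus\set w).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:starme}
Every extending set of $T^*$ includes $M$.
\end{lemma}

\begin{proof}
Let $E$ be extending. If $m,m'\in M$ are distinct and $v$ is their common dominator in $P$, then $\dom(\set{m,m'})=\set v\cup R_v$ has Condorcet winner $v$. By Lemma~\ref{lem:ext}, $E\cap M$ is therefore closed under taking the common dominator of two members. Any subset of $P$ that is closed in this sense and has at least two members equals $M$. Indeed, the automorphisms $m\mapsto\alpha m+\beta$ with $\alpha\in\set{1,2,4}$ act transitively on the edges of $P$, so we may assume that the subset contains $0$ and $1$, and the common dominator of $i$ and $i+1$ is $i-1$.

It remains to derive a contradiction from $|E\cap M|\le1$. If $E\cap M=\set{m_0}$, let $X=\dom(m_0)$. If $E\cap M=\emptyset$, let $X$ be the set of all alternatives. In both cases $E'=E\cap X$ is disjoint from $M$ and, by Lemma~\ref{lem:ext}, extending in $X$. The set $X$ meets all blocks, except possibly $B_w$. We make two observations about $E'$.

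First, \emph{$E'$ meets each of $B_a$, $B_b$, $B_c$, and $B_g$}. Let $G'=G$ if $w\in X$ and $G'=G^-$ otherwise, and let $\bar E=\set{t\colon B_t\cap E'\neq\emptyset}$. By Example~\ref{ex:G}, it suffices to show that $\bar E$ is extending in $G'$. Let $t\notin\bar E$ dominate a chain $\bar Q\subseteq\bar E$ in $G'$. Pick $y\in B_t\cap X$, and pick one member of $E'$ from each block indexed by $\bar Q$. The latter form a chain dominated by $y$, so some $x\in E'$ dominates this chain and $y$. Let $x\in B_{t'}$. Then $t'\neq t$ because $t'\in\bar E$, and $t'\notin\bar Q$ because $x\succ y$. Hence $t'$ dominates $\bar Q\cup\set t$, as required.

Second, \emph{at least two colors occur in $E'\cap B_b$}. Suppose that only color $v$ occurs. Let $Q\subseteq E'\cap B_b$ be a chain that is undominated in $E'\cap B_b$, and let $r\in E'\cap B_g$ have color $v'$. Then $Q$ is non-empty and $Q\cup\set r$ is a chain. Some $m\in X\cap M$ lies outside $L_v\cup L_{v'}$. This is clear if $M\subseteq X$. Otherwise $v$ and $v'$ belong to the three-cycle $X\cap M=\dom_M(m_0)$, and each of $L_v$ and $L_{v'}$ contains only one member of this cycle. Now $m$ dominates $Q\cup\set r$, and by Lemma~\ref{lem:ext} so does some member of $E'$. It cannot lie in $B_b$ by the choice of $Q$, nor in $B_g$ because $b\succ g$, nor in any other block because $b$ and $g$ have no common dominator in $G$. This is a contradiction.

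Finally, pick $r_a\in E'\cap B_a$ and $r_c\in E'\cap B_c$, with colors $v_a$ and $v_c$. The set $M\setminus(L_{v_a}\cup L_{v_c})$ has at least two members and is thus included in at most one set $L_v$. By the second observation, we can pick $r_b\in E'\cap B_b$ of some color $v_b$ such that there is an $m\in M\setminus(L_{v_a}\cup L_{v_b}\cup L_{v_c})$. The chain $Q^*=\set{r_a,r_b,r_c}\subseteq E$ is dominated by $w$, and the chain $Q^*\cup\set w$ is dominated by $m$.

However, no member of $E$ dominates $Q^*\cup\set w$. No member of a block does, since $\set{a,b,c,w}$ is undominated in $G$ and has top $w$. Nor does $m_0$, if it exists, since $Q^*\subseteq\dom(m_0)$. If $w\notin E$, this contradicts the definition of an extending set. If $w\in E$, it contradicts Lemma~\ref{lem:ext}.
\end{proof}

\begin{theorem}\label{thm:teq}
There is a tournament in which $\MC$ and $\ME$ select the same seven alternatives and $\TEQ$ selects none of them.
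\end{theorem}

\begin{proof}
The set $M$ is covering in $P\oplus R$, and $w$ dominates no member of $M$. So $M$ is covering, and hence extending, in $T^*$. By Lemma~\ref{lem:starme}, it is included in every extending set and thus in every covering set. It follows that $\MC(T^*)=\ME(T^*)=M$, whereas $\TEQ(T^*)\cap M=\emptyset$ by Lemma~\ref{lem:starteq}.
\end{proof}

\end{document}
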